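\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\VD}{V_{\mathrm{D}}}
\newcommand{\VR}{V_{\mathrm{R}}}
\newcommand{\VM}{V_{\mathrm{M}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Comparison of two-component Gibbs samplers using sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of Qin's sharp comparison between the asymptotic variances of the deterministic-scan and random-scan Gibbs samplers with two components.
The original proof rests on Halmos's structure theorem for a pair of projections.
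Here, a geometric series and a telescoping sum turn both variances into sums of squares of the same vectors, and the optimal constants are read off from one real $2 \times 2$ matrix.
No decomposition of the function space, functional calculus, or operator inverse is used, and the assumptions on the target distribution are removed.
The conclusions about computation cost are recovered in full: a suitably tuned random scan loses at most a factor of two against the deterministic scan, and can gain an arbitrarily large factor.
\end{abstract}

\section{Introduction}

A Gibbs sampler explores a joint distribution by repeatedly redrawing one component given the others \citep{gelfand1990}.
Even with two components, as in data augmentation \citep{tanner1987}, the user must decide in what order to make the updates.
\cite{qin2024} determined how much this decision can affect the asymptotic variance.
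The purpose of this article is to prove that result by elementary means.

Let $(X_1,X_2)$ have distribution~$\pi$ on a product of two measurable spaces, and suppose that both conditional distributions can be sampled.
The deterministic-scan Gibbs (DG) sampler redraws $X_2$ given $X_1$, then $X_1$ given $X_2$, and so on.
At each step, the random-scan Gibbs (RG) sampler redraws $X_1$ with a fixed selection probability $r \in (0,1)$, and redraws $X_2$ otherwise.
In both cases the state $\tilde{X}_t$ is recorded after every update, and the mean of a function~$f$ is estimated by $S_T(f) = T^{-1} \sum_{t=0}^{T-1} f(\tilde{X}_t)$.
The asymptotic variance is the limit of $T \, \mathrm{var}[S_T(f)]$ when $\tilde{X}_0 \sim \pi$.
It is written $\VD(f)$ for the DG sampler and $\VR(f,r)$ for the RG sampler.
If redrawing $X_2$ costs one unit of time and redrawing $X_1$ costs $\tau > 0$ units, the relevant quantities are the adjusted asymptotic variances
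\[
\VD^{\dagger}(f) = \frac{1+\tau}{2} \, \VD(f), \qquad \VR^{\dagger}(f,r) = (r\tau+1-r) \, \VR(f,r).
\]

For $r=1/2$, \cite{greenwood1998} proved that the DG variance never exceeds the RG variance, and \cite{andrieu2016} extended this to pairs of reversible kernels.
General~$r$ was treated by \cite{qin2024}, who found the best constants in
\[
\VD(f) \leq k_1(r) \VR(f,r), \qquad \VR(f,r) \leq k_2(r) \VD(f).
\]
Qin deduced that $\VR^{\dagger}(f,r) \leq 2\VD^{\dagger}(f)$ for an explicit~$r$ depending only on~$\tau$, while for some functions $\VR^{\dagger}(f,r)/\VD^{\dagger}(f) \to 0$ as $\tau \to \infty$.
Convergence rates behave differently, and always favor the DG sampler \citep{qinjones2022}.
Recent work on more than two components is mainly concerned with spectral gaps \citep{chlebicka2023,kwon2026,kwonjonesqin2026}.
I know of no proof of the sharp variance bounds other than the original one.

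That proof splits the function space into five invariant subspaces, and represents the two updates on the last of them by operator matrices, using the theorem of \cite{halmos1969}.
It then invokes a diagonalization due to \cite{nishio1985}, inverts an operator matrix, and establishes two Loewner inequalities through three further lemmas.
It assumes that the maximal correlation of $X_1$ and $X_2$ lies strictly between $0$ and~$1$.

The proof below needs none of these steps, nor the assumption.
Apply the two conditional expectations to~$f$ alternately, and call the result of~$n$ applications $u_n$ or $v_n$, according to which one is applied first.
With $\theta = (1-r)/r$ and~$f$ centered, it will be seen that
\[
\VD(f) = \|f\|^2 + \sum_{n \geq 1} \|u_n+v_n\|^2, \qquad
\VR(f,r) = \|f\|^2 + \frac{2}{\theta} \sum_{n \geq 1} \|\theta u_n+v_n\|^2.
\]
The key point is that $\|f\|^2$ has an expansion of the same kind: it equals $\sum_n \|u_n-v_n\|^2$ plus a non-negative remainder.
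Once this is substituted, the two variances can be compared one term at a time, and the sharp constants appear.

Each ingredient has a precedent.
Autocovariances of Gibbs chains were written as variances of iterated conditional expectations by \cite{liu1994}.
\citet[Section~4.2]{diaconis2008} expanded a fixed power of the RG kernel and merged repeated factors.
They remarked that for $r \neq 1/2$ the coefficients are governed by the distribution of runs.
Here all powers are summed at once, which leaves only geometric series; for $r=1/2$ the outcome is the identity $\VR(f,1/2) = 2\VD(f) - \|f\|^2$ of \cite{greenwood1998}.
The expansion of $\|f\|^2$ comes from iterating a classical one-line identity for two projections \citep{davis1958,avron1994}.
The comparison results themselves, under the assumption above, are all due to \cite{qin2024}, whose statements are cited with the numbering of the arXiv version.

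Section~\ref{sec:pre} sets up notation and expands $\|f\|^2$.
Section~\ref{sec:main} proves the main theorem and its consequences for computation cost, and applies the same formulas to Qin's modified DG sampler.
Section~\ref{sec:discuss} comments on the scope of the argument.
Sharpness is proved in the Appendix.

\section{Preliminaries} \label{sec:pre}

\subsection{Markov operators and asymptotic variances}

Let $L_0^2(\pi)$ be the space of real square integrable functions with mean zero under~$\pi$, with inner product $\langle \cdot, \cdot \rangle$ and norm $\|\cdot\|$.
For $i=1,2$, the update that keeps $X_i$ and redraws the other component has Markov operator
\[
P_i f = E[f(X_1,X_2) \mid X_i].
\]
This is the orthogonal projection onto the subspace $H_i$ of functions of $X_i$ alone, so $P_i^2 = P_i = P_i^*$.
Denote the two alternating products with~$t$ factors by
\[
A_t = P_1P_2P_1 \cdots, \qquad B_t = P_2P_1P_2 \cdots.
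\]
These are the $t$-step operators of the DG chain from even and odd times.
For $f \in L_0^2(\pi)$, the asymptotic variances are given by the usual autocovariance series
\begin{align}
\VD(f) &= \|f\|^2 + \sum_{t \geq 1} \big[ \langle f, A_t f \rangle + \langle f, B_t f \rangle \big], \label{eq:VD-def} \\
\VR(f,r) &= \|f\|^2 + 2 \sum_{t \geq 1} \big\langle f, [(1-r)P_1 + rP_2]^t f \big\rangle. \label{eq:VR-def}
\end{align}
As in \cite{qin2024}, these series are the starting point.
It will be shown that they always have a value in $[0,\infty]$, and that this value is the limit of $T\,\mathrm{var}[S_T(f)]$.

\subsection{Alternating projections}

Fix $f \in L_0^2(\pi)$, and set $u_n = A_n^* f$ and $v_n = B_n^* f$ for $n \geq 1$.
Thus
\[
(u_n) = (P_1 f, \; P_2P_1 f, \; P_1P_2P_1 f, \; \dots), \qquad (v_n) = (P_2 f, \; P_1P_2 f, \; P_2P_1P_2 f, \; \dots).
\]
Cutting an alternating product in the middle gives $A_{2n-1} = A_nA_n^*$ and $A_{2n} = A_nB_n^*$, and likewise with~$A$ and~$B$ exchanged.
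Hence
\begin{equation} \label{eq:fold}
\begin{gathered}
\langle f, A_{2n-1} f \rangle = \|u_n\|^2, \qquad \langle f, B_{2n-1} f \rangle = \|v_n\|^2, \\
\langle f, A_{2n} f \rangle = \langle f, B_{2n} f \rangle = \langle u_n, v_n \rangle.
\end{gathered}
\end{equation}

\begin{lemma} \label{lem:norm}
Let $Z = P_1+P_2-I$.
The limit $w = \lim_{n \to \infty} \|Z^n f\|^2$ exists, and
\begin{equation} \label{eq:norm}
\|f\|^2 = w + \sum_{n \geq 1} \|u_n - v_n\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Multiplying out shows that $Z^2 + (P_1-P_2)^2 = I$.
By self-adjointness,
\[
\|g\|^2 - \|Zg\|^2 = \|P_1 g - P_2 g\|^2 \quad \text{for every } g.
\]
Since $P_1Z = P_1P_2$ and $P_2Z = P_2P_1$, we have $P_1Z^{n-1} = A_n$ and $P_2Z^{n-1} = B_n$.
So for $g = Z^{n-1}f$, the vectors $P_1g$ and $P_2g$ are $u_n$ and $v_n$ in some order, and
\[
\|Z^{n-1}f\|^2 - \|Z^nf\|^2 = \|u_n - v_n\|^2.
\]
Sum over~$n$.
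\end{proof}

\section{Comparing the Two Scans} \label{sec:main}

In this section~$\pi$ is arbitrary, $r \in (0,1)$, and $\theta = (1-r)/r$.

\subsection{Expanding $\VD(f)$ and $\VR(f,r)$}

For $u,v \in L_0^2(\pi)$, put
\[
Q(u,v) = (1+2\theta) \|u\|^2 + 2 \langle u,v \rangle + (1+2/\theta) \|v\|^2.
\]

\begin{proposition} \label{pro:squares}
For $f \in L_0^2(\pi)$, the following hold in $[0,\infty]$:
\begin{align}
\VD(f) &= \|f\|^2 + \sum_{n \geq 1} \|u_n+v_n\|^2 = w + 2\sum_{n \geq 1} \big( \|u_n\|^2 + \|v_n\|^2 \big), \label{eq:VD} \\
\VR(f,r) &= \|f\|^2 + \frac{2}{\theta} \sum_{n \geq 1} \|\theta u_n+v_n\|^2 = w + \sum_{n \geq 1} Q(u_n,v_n). \label{eq:VR}
\end{align}
\end{proposition}

\begin{proof}
In each line, the second equality results from substituting~\eqref{eq:norm} for $\|f\|^2$.
The first equality in~\eqref{eq:VD} results from substituting~\eqref{eq:fold} into~\eqref{eq:VD-def}.

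For the first equality in~\eqref{eq:VR}, expand all the powers in~\eqref{eq:VR-def}.
Every nonempty word in $P_1$ and $P_2$ appears once, weighted by $1-r$ for each $P_1$ and by~$r$ for each $P_2$.
Merging each run of equal letters reduces the word to an alternating product.
The words that reduce to a given product are obtained by choosing the length of each run freely.
Their total weight therefore contains a factor $\sum_{j \geq 1} (1-r)^j = \theta$ for each $P_1$ in the product, and a factor $\sum_{j \geq 1} r^j = 1/\theta$ for each $P_2$.
Adjacent factors cancel, leaving weight~$\theta$ for $A_{2n-1}$, weight $1/\theta$ for $B_{2n-1}$, and weight~$1$ for each of $A_{2n}$ and $B_{2n}$.
By~\eqref{eq:fold},
\[
\VR(f,r) = \|f\|^2 + 2\sum_{n \geq 1} \big( \theta \|u_n\|^2 + 2 \langle u_n,v_n \rangle + \theta^{-1} \|v_n\|^2 \big),
\]
as claimed.

To justify the regrouping, note that only products of even length can contribute negative terms, and that $\langle u_n,v_n \rangle \geq -\|u_n-v_n\|^2/4$.
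By~\eqref{eq:norm}, the negative terms in either expansion have a finite sum.
Such a series has the same value, finite or $+\infty$, under every ordering and grouping.
\end{proof}

\subsection{The main theorem}

The following is Proposition~3.4 of \cite{qin2024}, without its assumptions on~$\pi$.

\begin{theorem} \label{thm:main}
Define
\[
k_1(r) = 1-r+r^2 + \sqrt{r^2(1-r)^2 + (1-2r)^2}, \qquad k_2(r) = \frac{k_1(r)}{2r(1-r)}.
\]
Then, for every $r \in (0,1)$ and $f \in L_0^2(\pi)$,
\[
\VD(f) \leq k_1(r) \VR(f,r), \qquad \VR(f,r) \leq k_2(r) \VD(f).
\]
\end{theorem}

\begin{proof}
The coefficients of~$Q$ form the real matrix
\[
G = \begin{pmatrix} 1+2\theta & 1 \\ 1 & 1+2/\theta \end{pmatrix},
\quad \text{with eigenvalues} \quad
\lambda_{\pm} = 1 + \theta + \theta^{-1} \pm \sqrt{1 + (\theta - \theta^{-1})^2}.
\]
Putting $\theta = (1-r)/r$ gives $\lambda_+ = 2k_2(r)$.
Since $\det G = 2/[r(1-r)]$, it follows that $\lambda_- = 2/k_1(r)$.
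If $(\alpha,\beta)$ is a unit eigenvector for $\lambda_+$, then $Q(u,v) = \lambda_+ \|\alpha u + \beta v\|^2 + \lambda_- \|\beta u - \alpha v\|^2$, and the two squared norms add up to $\|u\|^2+\|v\|^2$.
Therefore
\[
\frac{2}{k_1(r)} \big( \|u_n\|^2+\|v_n\|^2 \big) \leq Q(u_n,v_n) \leq 2k_2(r) \big( \|u_n\|^2+\|v_n\|^2 \big).
\]
Also $w/k_1(r) \leq w \leq k_2(r) w$, because $k_2(r) \geq k_1(r) \geq 1-r+r^2 + r(1-r) = 1$.
Add these inequalities and apply Proposition~\ref{pro:squares}.
\end{proof}

Neither constant can be lowered; see Proposition~\ref{pro:sharp}.

\begin{remark} \label{rem:finite}
Let
\[
c = \sup \{ \langle \phi,\psi \rangle : \; \phi \in H_1, \; \psi \in H_2, \; \|\phi\| \leq 1, \; \|\psi\| \leq 1 \}
\]
be the maximal correlation of $X_1$ and $X_2$.
Projecting from one of $H_1$, $H_2$ to the other multiplies norms by at most~$c$.
If $c<1$, then $\|u_n\|$ and $\|v_n\|$ decay geometrically, and both variances are finite.
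If $c=1$, Theorem~\ref{thm:main} shows that, for each~$f$, they are finite or infinite together.
\end{remark}

\subsection{Computation cost}

Let $\kappa(\tau,r) = (\tau+1)/[2(r\tau+1-r)]$ be the ratio of the mean cost of a DG step to that of an RG step.
The next two results recover Corollaries~3.6, 3.8 and~3.10 of \cite{qin2024}.

\begin{corollary} \label{cor:cost}
For $r \in (0,1)$ and $f \in L_0^2(\pi)$,
\[
\VD^{\dagger}(f) \leq \kappa(\tau,r) k_1(r) \VR^{\dagger}(f,r), \qquad \VR^{\dagger}(f,r) \leq \frac{k_2(r)}{\kappa(\tau,r)} \VD^{\dagger}(f).
\]
For the selection probability
\begin{equation} \label{eq:r}
r = \frac{\sqrt{2\tau+1}}{\sqrt{2\tau+1} + \sqrt{\tau(\tau+2)}},
\end{equation}
one has $k_2(r) = 2\kappa(\tau,r)$, and hence $\VR^{\dagger}(f,r) \leq 2\VD^{\dagger}(f)$.
\end{corollary}

\begin{proof}
The first assertion restates Theorem~\ref{thm:main}.
For the second, note that $4\kappa(\tau,r) = 2(1+\tau)(1+\theta)/(\tau+\theta)$, so that
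\[
G \begin{pmatrix} \tau \\ \theta \end{pmatrix} - 4\kappa(\tau,r) \begin{pmatrix} \tau \\ \theta \end{pmatrix} = \frac{\theta^2(2\tau+1) - \tau(\tau+2)}{\tau+\theta} \begin{pmatrix} 1 \\ -1 \end{pmatrix}.
\]
The right side vanishes under~\eqref{eq:r}.
Then $4\kappa(\tau,r)$ is an eigenvalue of~$G$ with a positive eigenvector.
Such an eigenvalue exceeds both diagonal entries of~$G$, so it is $\lambda_+ = 2k_2(r)$.
\end{proof}

Formula~\eqref{eq:r} gives $r=1/2$ at $\tau=1$.
For $\tau \neq 1$, rationalizing its denominator gives Qin's expression $[-2\tau-1+\sqrt{\tau(2\tau+1)(\tau+2)}]/(\tau^2-1)$.
It tends to~$0$ as $\tau \to \infty$ and to~$1$ as $\tau \to 0$, so the next result applies to it.

\begin{corollary} \label{cor:gain}
Let $f \in L_0^2(\pi)$ be nonzero.
If $P_1f = 0$, then $\VR^{\dagger}(f,r)/\VD^{\dagger}(f) \to 0$ as $\tau \to \infty$ and $r \to 0$.
If $P_2f=0$, the same holds as $\tau \to 0$ and $r \to 1$.
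\end{corollary}

\begin{proof}
If $P_1f=0$, then every $u_n$ is zero, and $\|f\|^2 = w + \sum_n \|v_n\|^2$.
Proposition~\ref{pro:squares} gives $\VR(f,r) \leq (1+2/\theta)\|f\|^2$ and $\VD(f) \geq \|f\|^2$.
Thus
\[
\frac{\VR^{\dagger}(f,r)}{\VD^{\dagger}(f)} \leq \frac{2(r\tau+1-r)}{\tau+1} \cdot \frac{1+r}{1-r} \to 0.
\]
Exchanging the components gives the other case.
\end{proof}

\subsection{The modified DG sampler}

\cite{qin2024} also considers a deterministic scan that redraws $X_2$ a fixed number $\ell \geq 1$ of times for each redraw of $X_1$.
Its successive operators $K_1,K_2,\dots$ repeat the pattern $P_1,\dots,P_1,P_2$ with period $\ell+1$, and its asymptotic variance is
\begin{equation} \label{eq:VM-def}
\VM(f,\ell) = \|f\|^2 + \frac{2}{\ell+1} \sum_{j=0}^{\ell} \sum_{t \geq 1} \langle f, K_{j+1} \cdots K_{j+t} f \rangle.
\end{equation}
The RG sampler with $r = 1/(\ell+1)$, that is, $\theta = \ell$, has the same mean cost per step.
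The inequalities below therefore hold for the adjusted variances too, which is Qin's Corollary~3.13.

\begin{proposition} \label{pro:VM}
Let $r = 1/(\ell+1)$ and $f \in L_0^2(\pi)$.
Then
\begin{equation} \label{eq:VM}
(\ell+1) \VM(f,\ell) = \ell \, \VR(f,r) + \|f\|^2 - \ell(\ell-1) \|P_1f\|^2,
\end{equation}
and
\[
\VM(f,\ell) \leq \VR(f,r) \leq \max \left\{ \frac{2\ell+1}{\ell+1}, \frac{\ell+1}{\ell} \right\} \VM(f,\ell).
\]
\end{proposition}

\begin{proof}
Count the products in~\eqref{eq:VM-def} that reduce to a given alternating product.
An end equal to $P_1$ can occupy any of~$\ell$ positions in its run, and an end equal to $P_2$ only one.
The counts are thus $\ell^2$ for $A_{2n-1}$, $\ell$ for each of $A_{2n}$ and $B_{2n}$, and~$1$ for $B_{2n-1}$.
The one exception is $A_1$, whose ends lie in the same run, and whose count is $\ell(\ell+1)/2$.
Regrouping as in Proposition~\ref{pro:squares},
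\[
(\ell+1) \VM(f,\ell) = (\ell+1)\|f\|^2 + 2 \sum_{n \geq 1} \|\ell u_n + v_n\|^2 - \ell(\ell-1) \|u_1\|^2.
\]
Together with~\eqref{eq:VR}, this is~\eqref{eq:VM}.
For the inequalities, we may now assume that both variances are finite.

Since $\|f\|^2 \leq \VR(f,r)$, \eqref{eq:VM} gives $\VM(f,\ell) \leq \VR(f,r)$.
When $\ell=1$, it also gives $\VR(f,r) \leq 2\VM(f,\ell)$.
Let $\ell \geq 2$.
The vector $u_{n+1}$ is the projection of $u_n$ onto a subspace containing $v_n$, so $\langle u_n,v_n \rangle = \langle u_{n+1},v_n \rangle$.
Then~\eqref{eq:VR} can be regrouped as
\[
\VR(f,r) = w + (2\ell+1)\|u_1\|^2 + \sum_{n \geq 1} Q(u_{n+1},v_n) \geq (2\ell+1) \|P_1f\|^2.
\]
Using this and $\|f\| \geq \|P_1f\|$ in~\eqref{eq:VM},
\[
(\ell+1)\VM(f,\ell) \geq \left( \ell - \frac{\ell^2-\ell-1}{2\ell+1} \right) \VR(f,r) = \frac{(\ell+1)^2}{2\ell+1} \VR(f,r). \qedhere
\]
\end{proof}

\section{Discussion} \label{sec:discuss}

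In Proposition~\ref{pro:squares}, the target and the integrand determine $u_n$, $v_n$ and~$w$, while the scan determines only a $2 \times 2$ matrix of coefficients.
This matrix is twice the identity for the DG sampler and~$G$ for the RG sampler.
That explains why the comparison has constants free of~$\pi$, and why $k_1(r)$ and $k_2(r)$ contain the same square root.

The argument is limited to asymptotic variances.
Halmos's representation describes every operator built from $P_1$ and $P_2$, and \cite{qin2024} also uses it to rederive the convergence rates of \cite{qinjones2022}; these are not revisited here.
With three or more components, runs can still be summed as geometric series.
However, the reduced words no longer form two sequences, and Lemma~\ref{lem:norm} would need a replacement.

\appendix

\bigskip
\bigskip

{\noindent \LARGE \bf Appendix}

\section{Complementary Results}

The first result implies Proposition~A.5 of \cite{qin2024}: if either constant in Theorem~\ref{thm:main} is lowered, the corresponding inequality fails for every target whose maximal correlation $c<1$ is close enough to~$1$.

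\begin{proposition} \label{pro:sharp}
Suppose that $0<c<1$, and let $r \in (0,1)$.
There are nonzero $f_+,f_- \in L_0^2(\pi)$ such that
\[
\frac{\VR(f_+,r)}{\VD(f_+)} \geq k_2(r) - (1-c), \qquad \frac{\VR(f_-,r)}{\VD(f_-)} \leq \frac{1}{k_1(r)} + (1-c).
\]
\end{proposition}

\begin{proof}
Take unit vectors $\phi \in H_1$ and $\psi \in H_2$ with $\gamma = \langle \phi,\psi \rangle \in (c^3,c]$.
The vectors $\phi - P_2\phi$ and $P_1\psi - \psi$ have squared norms at most $1-\gamma^2$, and
\[
\langle \phi - P_2\phi, P_1\psi - \psi \rangle = \gamma - \langle P_2\phi, P_1\psi \rangle \geq \gamma - c \|P_2\phi\| \|P_1\psi\| \geq \gamma - c^3 > 0.
\]
Normalizing them gives unit vectors $g,h \in H_1+H_2$ with $P_2g = 0$, $P_1h = 0$, and $\langle g,h \rangle \geq (\gamma-c^3)/(1-\gamma^2)$.
This bound tends to~$c$ as $\gamma \to c$, so we may arrange that $\langle g,h \rangle \geq c^2$.

Let $f = \alpha g - \beta h$ with $\alpha,\beta \in \mathbb{R}$.
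Then $u_n = \alpha A_n^* g$ and $v_n = -\beta B_n^* h$.
Moreover $w=0$, because $f \in H_1+H_2$, and $Z^nP_1 = A_{n+1}^*$ and $Z^nP_2 = B_{n+1}^*$ have norms at most $c^n$.
Both sides of~\eqref{eq:norm} are now quadratic forms in $(\alpha,\beta)$, and equating coefficients shows that
\[
\sum_{n \geq 1} \|u_n\|^2 = \alpha^2, \qquad \sum_{n \geq 1} \|v_n\|^2 = \beta^2, \qquad \sum_{n \geq 1} \langle u_n,v_n \rangle = \alpha\beta \langle g,h \rangle.
\]
Define $f_{\pm}$ by taking $(\alpha,\beta)$ to be a unit eigenvector of~$G$ for $\lambda_{\pm}$.
By Proposition~\ref{pro:squares}, $\VD(f_{\pm}) = 2$ and
\[
|\VR(f_{\pm},r) - \lambda_{\pm}| = 2|\alpha\beta| \, (1 - \langle g,h \rangle) \leq 1-c^2 \leq 2(1-c).
\]
Since $\lambda_+ = 2k_2(r)$ and $\lambda_- = 2/k_1(r)$, the proof is complete.
\end{proof}

The second result confirms that the autocovariance series keep their statistical meaning when $c=1$.

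\begin{lemma}
For each of the three samplers, started from~$\pi$, and each $f \in L_0^2(\pi)$, the quantity $T\,\mathrm{var}[S_T(f)]$ converges in $[0,\infty]$ to the corresponding series \eqref{eq:VD-def}, \eqref{eq:VR-def} or~\eqref{eq:VM-def}.
\end{lemma}

\begin{proof}
The transition operators repeat with period $d = 2$, $1$ or $\ell+1$, respectively.
With $\gamma_{j,t} = \mathrm{cov}[f(\tilde{X}_j), f(\tilde{X}_{j+t})]$,
\[
T\,\mathrm{var}[S_T(f)] = \|f\|^2 + 2 \sum_{j=0}^{d-1} \sum_{t \geq 1} p_T(j,t) \, \gamma_{j,t},
\]
where $Tp_T(j,t)$ counts the integers $0 \leq i < T-t$ congruent to~$j$ modulo~$d$.
Thus $0 \leq p_T(j,t) \leq 1$ and $p_T(j,t) \to 1/d$.
By the proofs of Propositions~\ref{pro:squares} and~\ref{pro:VM}, the negative $\gamma_{j,t}$ have a finite sum, so dominated convergence applies to them.
For the positive ones, use dominated convergence if their sum is finite, and Fatou's lemma otherwise.
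\end{proof}

\end{document}
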